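\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theoremintro}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\def\R{{\mathbb R}}
\def\Sp{{\mathbb S}}
\def\V{{\sf V}}
\def\E{{\sf E}}
\def\G{{\sf G}}
\def\L{{\mathcal L}}
\def\cE{{\mathcal E}}
\def\Id{{\rm Id}}
\def\Tr{{\rm Tr}}
\def\amp{{\sf amp}}
\def\d{{\rm d}}
\def\ul{\underline}
\def\ol{\overline}
\def\eqd{\overset{(d)}{=}}
\def\la{\langle}
\def\ra{\rangle}

\title{Covariant isomorphism theorems with positive loop measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kassel and L\'evy extended the isomorphism theorems of Le Jan and Sznitman to vector bundles with a connection over a finite graph. Their identity concerns the norms of orthogonal components of the Gaussian free vector field, and it involves signed measures. We show that, for every connection on every transient graph, the vector field itself is an explicit function of independent coin tosses and of a Poissonian ensemble of coloured loops with positive intensity. The colours are the vectors of a redundant frame of each fibre. In real rank $r$, on graphs of spectral radius $\rho$, the number of colours needed in the worst case is $(1-\rho^2)^{-(r-1)/2}$, up to a factor that is bounded for fixed $r$ and polynomial in $r$ for fixed $\rho$. We also give a version for random interlacements, and a stronger form of the signed identity in which all local times are finite.
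\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
{\footnotesize \tableofcontents}

\section*{Introduction}

By a theorem of Le Jan \cite{LJ11}, half the square of the Gaussian free field on a graph is the occupation field of a Poissonian ensemble of random walk loops. Sznitman \cite{Szn12} showed that adding an ensemble of paths shifts the field. Lupu \cite{Lup16} showed that the field, signs included, can be read from the loops after some independent coin tosses. These results open the free field to Poissonian and percolation methods, and they depend on the positivity of the loop measure.

Kassel and L\'evy \cite{KL21} studied the Gaussian free vector field $\Phi$ of a vector bundle with a connection. They split each fibre into orthogonal subspaces, called colours, and weight coloured loops and paths by amplitudes of the connection. If $\pi^i_x$ is the projection on the colour $i$ over the vertex $x$, and $f$ is a section, their Theorem~6.6 reads
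\begin{equation}\label{KL}\tag{KL}
\big(\ell^i_x(\L_+\cup\cE_+)\big)_{x,i}\eqd\Big(\tfrac12\|\pi^i_x(\Phi_x+f_x)\|^2+\ell^i_x(\L_-\cup\cE_-)\Big)_{x,i}.
\end{equation}
Here $\ell^i_x$ is a local time, and $\L_\pm$, $\cE_\pm$ are the Poissonian ensembles attached to the positive and negative parts of two signed measures. Their Theorem~6.7 dispenses with the negative ensembles when $f=0$, the splitting is trivial, and all holonomies along loops have non-negative trace. In general, \eqref{KL} describes the field only through a deconvolution, and only one splitting at a time.

The negative ensembles cannot simply be erased. On a triangle with holonomy $-\Id$, the field $\|\Phi\|^2$ is not infinitely divisible, by the criterion of Griffiths and Bapat \cite{Gri84,Bap89}. Our aim is to show that a positive isomorphism nevertheless exists for every connection, provided the colours are allowed to be linearly dependent, and to find how many colours it takes.

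The mechanism is easiest to see on a complex line bundle. Take as colours the powers of $\omega=e^{2i\pi/N}$, with $N\geq3$. Every holonomy can be written as $p\,\omega^m+q\,\omega^{m+1}$ with $p,q\geq0$ and $p+q\leq1/\cos(\pi/N)$. Above an edge of conductance $\chi$, join each colour $k$ to the colours $k+m$ and $k+m+1$, with conductances $p\chi$ and $q\chi$. This defines a scalar Schr\"odinger operator, whose first Fourier mode in the colour variable is the covariant Laplacian. The conductances have been slightly amplified, but the operator remains positive if the spectral radius of the killed random walk is less than $\cos(\pi/N)$.

\subsection*{Overview of the results}

We work with real bundles of rank $r$. Complex and quaternionic bundles of rank $n$ are covered by taking $r=2n$ and $r=4n$. By a \emph{network} we mean, up to a Doob transform, an ordinary transient weighted graph (Definition~\ref{def:network}). The following is the centred case of Theorem~\ref{thm:main}.

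\begin{theoremintro}\label{intro:1}
Consider any connection on a transient weighted graph, finite or infinite. There exist finitely many vectors $a_{x,i}$ in each fibre, and a network on the pairs $(x,i)$ whose edges lie above those of the graph, with the following property. Let $\ell$ be the local time of the Poissonian ensemble of loops of this network at intensity $\frac12$, and let $s$ be the signs given to its clusters by Lupu's rule. Then
\[\Big(\sum_i s_{x,i}\sqrt{2\ell_{x,i}}\;a_{x,i}\Big)_x\eqd\Phi .\]
\end{theoremintro}

There is no negative ensemble and no hypothesis on the holonomies. One ensemble gives the whole field, hence its components along all splittings at once. Adding paths with a positive intensity gives $\Phi+f$, and bounded harmonic sections $f$ correspond to random interlacements (Corollary~\ref{cor:interlacement}).

One would like the number of colours to depend on the rank alone. This is false, and we determine the true order of growth. Let $N(r,\rho)$ be the least number of colours per vertex that suffices for all connections of rank $r$, on all finite graphs whose killed random walk has spectral radius at most $\rho$. Here we allow all linear representations by a network that are compatible with the addition of a mass (Definition~\ref{def:model}), and not only those that we construct. Set
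\[B=B(r,\rho)=(1-\rho^2)^{-\frac{r-1}{2}}.\]

\begin{theoremintro}\label{intro:2}
There is an absolute constant $c$ such that, for all $r\geq2$ and $\rho\in(0,1)$,
\[e^{-1}B\ \leq\ N(r,\rho)\ \leq\ \min\Big\{52^{\,r},\Big(\frac{r}{1-\rho}\Big)^{c}\Big\}\,B .\]
\end{theoremintro}

Thus $N(r,\rho)$ has the exact order $(1-\rho)^{-(r-1)/2}$ for fixed $r$, and $N(r,\rho)^{1/r}$ tends to $(1-\rho^2)^{-1/2}$ for fixed $\rho$. On a fixed finite simple graph, the number of colours stays bounded as the killing tends to $0$ if and only if the holonomy group is finite (Proposition~\ref{prop:finite}).

Finally, we return to \eqref{KL}. For a non-trivial splitting, its signed measure on loops can have infinite positive and negative parts, so that both sides are infinite. We give an example in Section~\ref{sec:split}, where we also prove the following strengthening (Theorem~\ref{thm:averaged}).

\begin{theoremintro}\label{intro:3}
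On a finite graph, replace the weight of each coloured loop or path by its average over the colourings of the same trajectory that use each colour equally often. Then, for every connection and every splitting, all local times are finite and \eqref{KL} holds.
\end{theoremintro}

\subsection*{Background and related works}

\subsubsection*{Isomorphism theorems}
The closest earlier results concern finite gauge groups. Le Jan \cite{LJ17} decomposed the free field of a finite Galois covering into vector fields indexed by the irreducible representations of the group. Together with \cite{Lup16}, this gives Theorem~\ref{intro:1} when the holonomy group is finite. For the group $\{\pm1\}$, Lupu \cite{Lup22} used the double covering, and also identified the absolute value of the twisted field with that of an ordinary field conditioned on a topological event. To our knowledge, no positive representation of the vector field was available for general infinite holonomy groups, even in $\mathrm U(1)$. Other developments keep signed or complex weights: see \cite{LP14} for complex weights, \cite{Lup19} for matrix-valued fields, and \cite{PS24} for manifolds.

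The scalar theorems of Le Jan, Lupu and Sznitman are inputs of our proofs. What is new is the finite substitute for a covering, and the determination of its size.

\subsubsection*{Positive realisations}
Making a linear system positive by means of an invariant polyhedron is a classical idea of control theory \cite{BF04}. In our setting, the realisation must also be reversible, and it must be exact for all orthogonal matrices. We use positive cubature formulas \cite{Tch57} and a standard extremal problem for orthogonal polynomials \cite{Sze75}. The exponent $(r-1)/2$ is the one that governs the approximation of a ball by polytopes \cite{Dud74}.

\subsection*{Organisation of the paper}
Section~\ref{sec:setup} sets up the notation and recalls the scalar theorem. Section~\ref{sec:palettes} constructs the frames, and Section~\ref{sec:iso} proves the isomorphism theorem. The lower bounds are in Section~\ref{sec:lower}. Section~\ref{sec:split}, on orthogonal splittings, is independent of Sections~\ref{sec:palettes} to~\ref{sec:lower}.

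\section{Networks, loops, and bundles}\label{sec:setup}

\subsection{Networks}
The amplification of conductances produces negative killing rates, so we describe scalar fields by their precision matrices.

\begin{definition}\label{def:network}
A \emph{network} on a countable set $S$ is a real symmetric matrix $A$, with finitely many non-zero entries in each row, such that
\begin{itemize}
\item $C_{vw}=-A_{vw}$ is non-negative for all $v\neq w$;
\item for each $v$ there is $c_v>0$ such that $\varphi_v^2\leq c_v\la\varphi,A\varphi\ra$ for all finitely supported $\varphi$.
\end{itemize}
\end{definition}

For $v,w\in S$, let $\nu_{v,w}$ be the measure which gives to the path visiting $v=v_0,\ldots,v_n=w$, with $v_k\neq v_{k-1}$ and holding times $\tau_0,\ldots,\tau_n$, the weight
\[\prod_{k=1}^nC_{v_{k-1}v_k}\prod_{k=0}^ne^{-A_{v_kv_k}\tau_k}\,\d\tau_k .\]
The loop measure is $\mu=(\tau_0+\cdots+\tau_n)^{-1}\sum_v\nu_{v,v}$, and the local time $\ell_v$ is the time spent at $v$. For finite $U\subset S$, the submatrix $A_U$ is positive definite and $(A_U^{-1})_{vv}\leq c_v$. As $U$ increases to $S$, the entries of $A_U^{-1}$ increase to those of a finite matrix $G_A$, and $G_A(v,w)$ is the mass of $\nu_{v,w}$. The \emph{free field} of $A$ is the centred Gaussian field $\phi$ with covariance $G_A$.

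\subsection{Lupu's rule}
Let $b\geq0$ be a finitely supported function on $S$. Let $\L$ and $\cE$ be independent Poissonian ensembles with intensities
\begin{equation}\label{intensities}
\tfrac12\,\mu\qquad\text{and}\qquad\tfrac12\sum_{v,w}b_vb_w\,\nu_{v,w},
\end{equation}
and let $\ell$ be the total local time of $\L\cup\cE$. Add a vertex $*$, with $C_{v*}=b_v$ and $\ell_*=\frac12$, and regard the paths of $\cE$ as starting and ending at $*$.

\emph{Lupu's rule} is the following. Open each pair $\{v,w\}$ that is traversed by a loop or a path. Open each other pair independently with probability $1-\exp(-2C_{vw}\sqrt{\ell_v\ell_w})$. Give the sign $+1$ to the cluster of $*$, and independent uniform signs to the other clusters. Let $s_v$ be the sign of the cluster of $v$.

\begin{proposition}\label{prop:lupu}
The field $(s_v\sqrt{2\ell_v})_{v\in S}$ has the distribution of $\phi+G_Ab$.
\end{proposition}

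For $b=0$ and a connected network with non-negative row sums, this is \cite[Theorem~1~bis]{Lup16}. The extension is standard (compare \cite[Section~2]{LST17}), and we recall the argument.

\begin{proof}
Suppose that $b=0$. We may assume that the network is connected. Fix $o\in S$ and set $\psi=G_A(\cdot,o)>0$. Since $A\psi=\delta_o$, the network $(\psi_vA_{vw}\psi_w)$ has non-negative row sums. Its free field is $\phi/\psi$. Its unrooted loop measure is that of $A$, with the holding times at $v$ divided by $\psi_v^2$. The numbers $C_{vw}\sqrt{\ell_v\ell_w}$ are unchanged, so Lupu's theorem for this network gives the result.

For general $b$, extend $A$ to $S\cup\{*\}$ by $A_{v*}=-b_v$ and $A_{**}=1+\la b,G_Ab\ra$. Completing the square shows that this is a network, with free field $(\phi+\zeta G_Ab,\zeta)$, where $\zeta$ is standard Gaussian and independent of $\phi$. Apply the first case to it, and condition on $\zeta=\sqrt{2t}$. The loops that avoid $*$ form $\L$. Given the local time $t$ at $*$, the excursions from $*$ of the other loops form an independent Poissonian ensemble with intensity $t\sum b_vb_w\nu_{v,w}$ (see \cite[Chapter~7]{LJ11}). This gives a construction of $\phi+\sqrt{2t}\,G_Ab$ for almost every $t$. Its law is continuous in $t$, because the last intensity is finite and $*$ has finite degree. We may therefore take $t=\frac12$.
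\end{proof}

\subsection{Vector bundles}
Let $\G$ be a connected, locally finite graph, with vertex set $\V$ and set of oriented edges $\E$. Loops and multiple edges are allowed, and we call $\G$ \emph{simple} if it has none. An edge $e$ goes from $\ul e$ to $\ol e$, has an inverse $e^{-1}\neq e$, and has a conductance $\chi_e=\chi_{e^{-1}}>0$. The well of \cite{KL21} is not included in $\V$. It is recorded by killing rates $\kappa_x\geq0$, and we set $\lambda_x=\kappa_x+\sum_{\ul e=x}\chi_e$.

After choosing an orthonormal basis in each fibre, a connection of rank $r$ is a family $h_e\in\mathrm O(r)$ with $h_{e^{-1}}=h_e^{-1}$. Its Laplacian acts on sections $f:\V\to\R^r$ by
\[(L_hf)_x=\lambda_xf_x-\sum_{\ul e=x}\chi_e\,h_e^{-1}f_{\ol e}.\]
This is the operator $\Lambda\Delta_h$ of \cite{KL21}. We write $L$ for the Laplacian of the trivial line bundle. We assume that $\G$ is \emph{transient}, which means that $L$ is a network, and we write $G=G_L$. The inverses of the restrictions $L_{h,U}$ to finite sets $U\subset\V$ converge to a limit $G_h$, since their path expansions are dominated by that of $G$. The \emph{Gaussian free vector field} $\Phi$ is the centred Gaussian section with covariance $G_h$.

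The \emph{spectral radius} of $\G$ is the least $\rho$ such that
\begin{equation}\label{rho}
\sum_{e}\chi_e\,\xi_{\ul e}\,\xi_{\ol e}\leq\rho\sum_x\lambda_x\xi_x^2
\end{equation}
for all finitely supported $\xi\geq0$. It is less than $1$ if $\G$ is finite.

\section{Palettes}\label{sec:palettes}

In this section, we represent orthogonal matrices by matrices with non-negative entries and norm close to $1$. We denote by $\Sp$ the unit sphere of $\R^r$, and by $\d u$ its uniform probability measure.

\subsection{Palettes and lifts}

\begin{definition}
A \emph{palette} is a finite family $(a_i)$ of vectors of $\R^r$ such that $\sum_ia_i\otimes a_i=\Id$. It is \emph{symmetric} if it is invariant under $a\mapsto-a$, multiplicities included. A \emph{lift} of $R\in\mathrm O(r)$ from a palette $(a_i)$ to a palette $(a'_j)$ is a matrix $K$ with non-negative entries such that, for all $i$ and $j$,
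\begin{equation}\label{lift}
\sum_jK_{ij}a'_j=Ra_i,\qquad\sum_iK_{ij}a_i=R^{-1}a'_j .
\end{equation}
\end{definition}

A palette defines an isometry $J:\xi\mapsto(\la a_i,\xi\ra)_i$. The first relation of \eqref{lift} reads $KJ'=JR^{-1}$, and $K^T$ is a lift of $R^{-1}$. If the palettes are orthonormal bases, \eqref{lift} forces $K_{ij}=\la Ra_i,a'_j\ra$, which is the signed amplitude of \cite{KL21}. Redundancy leaves room for positivity.

For $r=1$, the palette $(\pm1/\sqrt2)$ and the two permutation matrices give lifts of norm $1$, and they can replace the constructions below. We now assume that $r\geq2$.

\subsection{Polynomial palettes}
We say that a palette has \emph{order $m$} if $a_i=\sqrt{rw_i}\,u_i$, where $\sum_iw_i\delta_{u_i}$ is a symmetric probability measure on $\Sp$ that agrees with $\d u$ on polynomials of degree at most $4m-1$.

\begin{lemma}\label{lem:poly}
Let $m\geq2r$. There is a palette of order $m$ with at most $2\binom{4m+r-3}{r-1}$ vectors. There is also a number $\theta_m$, with
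\[1\leq\theta_m\leq\Big(1-\frac{3r^2}{2m^2}\Big)^{-1},\]
such that, between any two palettes of order $m$, every $R\in\mathrm O(r)$ has a lift satisfying
\begin{equation}\label{perron}
K\sqrt{w'}=\theta_m\sqrt w,\qquad K^T\sqrt w=\theta_m\sqrt{w'},\qquad\|K\|=\theta_m .
\end{equation}
\end{lemma}

\begin{proof}
On $\Sp$, the even polynomials of degree at most $4m-2$ form a space of dimension $D=\binom{4m+r-3}{r-1}$, which contains the constants. By Carath\'eodory's theorem, some probability measure with at most $D$ atoms integrates them exactly. Symmetrising this measure proves the first assertion.

Let $t$ be the first coordinate of a uniform point of $\Sp$. The orthonormal polynomials $q_j$ of the law of $t$ are Gegenbauer polynomials \cite{Sze75}. They satisfy $tq_j=\alpha_{j+1}q_{j+1}+\alpha_jq_{j-1}$, where $\alpha_j>0$ and, for $j\geq2$,
\[4\alpha_j^2=1-\frac{(r-2)(r-4)}{(2j+r-2)(2j+r-4)} .\]
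Hence $2\alpha_j\geq1-r^2/(4m^2)$ for $j\geq m$. Set $\sigma_k=\sin(k\pi/m)$ and $q=\sum_{k=1}^{m-1}\sigma_kq_{m+k}$. Since $\sum\sigma_k\sigma_{k+1}=\cos(\pi/m)\sum\sigma_k^2$, we have
\[\frac1{\theta_m}:=\frac{\mathbb E[tq(t)^2]}{\mathbb E[q(t)^2]}\geq\Big(1-\frac{r^2}{4m^2}\Big)\cos\frac\pi m\geq1-\frac{3r^2}{2m^2}.\]
Also $\theta_m\geq1$, because $t\leq1$. The polynomial $p=q^2/\mathbb E[tq(t)^2]$ is non-negative and has degree at most $4m-2$. By rotational invariance, for all $u\in\Sp$,
\[\int p(\la u,v\ra)\,v\,\d v=u,\qquad\int p(\la u,v\ra)\,\d v=\theta_m .\]
Both integrals are computed exactly by any palette of order $m$. Therefore
\[K_{ij}=\sqrt{w_iw'_j}\;p(\la Ru_i,u'_j\ra)\]
satisfies \eqref{lift} and the first two relations of \eqref{perron}. The third follows by Schur's test.
\end{proof}

\subsection{Random palettes}
In high rank, a union of random orthonormal bases does better.

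\begin{lemma}\label{lem:random}
There is an absolute constant $c$ with the following property. For all $\rho\in(0,1)$, there are $\theta<1/\rho$ and a symmetric palette with at most $(r/(1-\rho))^cB$ vectors, from which to itself every $R\in\mathrm O(r)$ has a lift of norm at most $\theta$.
\end{lemma}

\begin{proof}
Set $\eta=(1-\rho)/(2r)$ and $\delta=\eta/(5r^2)$. Let $F$ be the continuous function equal to $0$ up to $\rho+\eta$, equal to $1$ from $\rho+2\eta$ on, and affine in between. For $u\in\Sp$, set
\[z_0=\int F(\la u,v\ra)\,\d v,\qquad z=\int F(\la u,v\ra)\la u,v\ra\,\d v\geq(\rho+\eta)z_0 .\]
For $t\geq0$, the cap $\{v:\la u,v\ra\geq t\}$ projects onto an $(r-1)$-ball of radius $\sqrt{1-t^2}$. The area of $\Sp$ is at most $2r$ times the volume of the unit $(r-1)$-ball. Hence the cap has measure at least $(1-t^2)^{(r-1)/2}/(2r)$. Since $1-(\rho+2\eta)^2\geq(1-1/r)(1-\rho^2)$, we get $z_0\geq1/(4rB)$, and so $1/z\leq4rB/\eta$.

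\emph{Approximate lifts.} Let $u_1,\ldots,u_N$, with $N=2rn$, be the vectors of $n$ independent uniform orthonormal bases, together with their opposites. The vectors $\sqrt{r/N}\,u_j$ form a symmetric palette. Put $k=F/z$ and
\[Y(u)=\frac1N\sum_jk(\la u,u_j\ra)\,(1,u_j)\in\R^{1+r},\qquad\text{so that}\quad\mathbb E\,Y(u)=(z_0/z,u).\]
Each coordinate of $Y(u)$ is an average of $n$ independent variables, bounded by $1/z$, with second moment at most $z_0/z^2\leq1/(\eta z)$. By Bernstein's inequality, it deviates from its mean by more than $\epsilon\leq1$ with probability at most $2e^{-n\epsilon^2\eta z/4}$. The map $Y-\mathbb EY$ is $3/(\eta z)$-Lipschitz. Take $\epsilon=\delta/(2\sqrt{r+1})$ and a net of $\Sp$ of mesh $\delta\eta z/6$. We find that
\begin{equation}\label{approx}
\sup_{u\in\Sp}\|Y(u)-(z_0/z,u)\|\leq\delta
\end{equation}
fails with probability at most
\[2(r+1)\Big(\frac{18}{\delta\eta z}\Big)^r\exp\Big(-\frac{n\delta^2\eta z}{16(r+1)}\Big).\]
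We have $\log B\leq\frac r2\log\frac1{1-\rho}$ and $r/(1-\rho)\geq2$. So this probability is less than $1$ for some $n$ with $N\leq(r/(1-\rho))^cB$. Fix points that satisfy \eqref{approx}.

\emph{Exact lifts.} Given $R$, put $v_i=Ru_i$ and $K^0_{ij}=k(\la v_i,u_j\ra)/N$. By \eqref{approx}, applied at $v_i$ and at $R^{-1}u_j$, the row and column sums of $K^0$ are at most $(\rho+\eta)^{-1}+\delta$, and the errors
\[\varepsilon_i=v_i-\sum_jK^0_{ij}u_j\qquad\text{and}\qquad u_j-\sum_iK^0_{ij}v_i\]
have norm at most $\delta$. The matrix $K^1_{ij}=K^0_{ij}+\frac rN\la\varepsilon_i,u_j\ra$ satisfies $\sum_jK^1_{ij}u_j=v_i$. The remaining errors $\varepsilon'_j=u_j-\sum_iK^1_{ij}v_i$ have norm at most $(1+r)\delta$, and
\[\sum_j\varepsilon'_j\otimes u_j=\sum_ju_j\otimes u_j-\sum_iv_i\otimes v_i=0 .\]
Hence $K^2_{ij}=K^1_{ij}+\frac rN\la v_i,\varepsilon'_j\ra$ satisfies both relations \eqref{lift}, and $|K^2_{ij}-K^0_{ij}|\leq2r^2\delta/N$. Since the palette is symmetric, adding a constant to all entries preserves \eqref{lift}. Thus $K_{ij}=K^2_{ij}+2r^2\delta/N\geq0$ is a lift. Its row and column sums, and therefore its norm, are at most
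\[\theta=\frac1{\rho+\eta}+5r^2\delta=\frac1{\rho+\eta}+\eta<\frac1\rho .\qedhere\]
\end{proof}

\section{The isomorphism theorem}\label{sec:iso}

\subsection{Lifting a connection}
Choose a palette $(a_{x,i})_i$ at each vertex $x$. For each edge $e$, choose a lift $K_e$ of $h_e$ from the palette at $\ul e$ to the palette at $\ol e$, with $K_{e^{-1}}=K_e^T$. Let $S$ be the set of pairs $(x,i)$, and write $\varphi_x=(\varphi_{x,i})_i$ for a function $\varphi$ on $S$. We call the matrix $A$ defined by
\[(A\varphi)_x=\lambda_x\varphi_x-\sum_{\ul e=x}\chi_eK_e\varphi_{\ol e}\]
a \emph{lift of the connection}. It is symmetric, and its off-diagonal entries are non-positive. With $(Jf)_{x,i}=\la a_{x,i},f_x\ra$, we have
\begin{equation}\label{intertwine}
(J^T\varphi)_x=\sum_i\varphi_{x,i}\,a_{x,i},\qquad J^TJ=\Id,\qquad AJ=JL_h .
\end{equation}

\begin{proposition}\label{prop:exist}
Every connection on a transient graph has a lift, with symmetric palettes, which is a network. If $r\geq2$ and the spectral radius is at most $\rho<1$, one can use at all vertices the same palette, which depends only on $r$ and $\rho$ and has at most $\min\{52^r,(r/(1-\rho))^c\}B$ vectors.
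\end{proposition}

\begin{proof}
Let $\varphi$ be finitely supported, and put $\xi_x=\|\varphi_x\|$. Then
\begin{equation}\label{kato}
\la\varphi,A\varphi\ra\geq\sum_x\lambda_x\xi_x^2-\sum_e\chi_e\|K_e\|\,\xi_{\ul e}\,\xi_{\ol e}.
\end{equation}
If all the $\|K_e\|$ are at most $\theta<1/\rho$, then by \eqref{rho} this is at least $(1-\theta\rho)\sum\lambda_x\xi_x^2$, and $A$ is a network. Lemma~\ref{lem:random} provides such lifts. So does Lemma~\ref{lem:poly}, with $m=\lceil2r\beta\rceil$ and $\beta=(1-\rho^2)^{-1/2}$, because $3r^2/(2m^2)\leq\frac38(1-\rho^2)<1-\rho$. For this $m$ we have $4m+r-3\leq19(r-1)\beta$, so the palette has at most $2(19e\beta)^{r-1}\leq52^rB$ vectors.

For a general transient graph, choose integers $m_e=m_{e^{-1}}\geq2r$ so large that
\begin{equation}\label{hardy}
\sum_e(\theta_{m_e}-1)\,\chi_e\,G(\ul e,\ul e)\leq\tfrac12 .
\end{equation}
At each vertex, take a palette whose order is at least $m_e$ for all incident edges $e$. Lemma~\ref{lem:poly} gives lifts with $\|K_e\|=\theta_{m_e}$. We have $2\xi_{\ul e}\xi_{\ol e}\leq\xi_{\ul e}^2+\xi_{\ol e}^2$ and $\xi_x^2\leq G(x,x)\la\xi,L\xi\ra$. Hence \eqref{kato} and \eqref{hardy} give
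\[\la\varphi,A\varphi\ra\geq\la\xi,L\xi\ra-\sum_e(\theta_{m_e}-1)\chi_e\,\xi_{\ul e}^2\geq\tfrac12\la\xi,L\xi\ra\geq\frac{\varphi_{x,i}^2}{2G(x,x)} .\qedhere\]
\end{proof}

\subsection{The isomorphism of Le Jan, Sznitman, and Lupu}
We can now state the main result. On a finite graph, every section $f$ has the form that it requires.

\begin{theorem}\label{thm:main}
Let $h$ be a connection on a transient graph, and let $A$ be a lift of $h$ as in Proposition~\ref{prop:exist}. Let $f=G_hg$, where $g$ is a finitely supported section, and set
\[b_{x,i}=2\max\{\la a_{x,i},g_x\ra,0\}.\]
Let $\L$ and $\cE$ be the Poissonian ensembles of $A$ with the positive intensities \eqref{intensities}. Let $\ell$ be their total local time, and $s$ the signs given by Lupu's rule. Then
\[\Big(\sum_is_{x,i}\sqrt{2\ell_{x,i}}\;a_{x,i}\Big)_{x\in\V}\eqd\Phi+f .\]
\end{theorem}

\begin{proof}
For finite $U\subset\V$, let $A_U$ be the restriction of $A$ to the sites above $U$. Since $J$ acts fibre by fibre, $A_UJ=JL_{h,U}$, and so $J^TA_U^{-1}=L_{h,U}^{-1}J^T$. Letting $U$ increase to $\V$, we obtain $J^TG_A=G_hJ^T$. In particular $J^TG_AJ=G_h$, so that
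\begin{equation}\label{proj}
J^T\phi\eqd\Phi .
\end{equation}
Since the palettes are symmetric,
\[(J^Tb)_x=\sum_i\big(\la a_{x,i},g_x\ra+|\la a_{x,i},g_x\ra|\big)a_{x,i}=g_x ,\]
and therefore $J^TG_Ab=G_hg=f$. It remains to apply $J^T$ to both sides of Proposition~\ref{prop:lupu}.
\end{proof}

Let us compare the intensity of $\L$ with that of \cite{KL21}, on a simple graph. After summing over colours, a loop $(e_1,\ldots,e_n)$ of $\G$ receives $\frac12\Tr(K_{e_1}\cdots K_{e_n})\geq0$ times its ordinary weight. The matrices $K_e$ respect the range of $J$ and its orthogonal complement. The range contributes the trace of the holonomy, which is the signed weight of Kassel and L\'evy, and the complement makes the total non-negative.

\subsection{Random interlacements}
Kassel and L\'evy expected their theorem to have an analogue for random interlacements. Here is one with positive measures. We use Sznitman's theorem \cite{Szn12}: on a transient weighted graph without killing, the occupation field $\ell^u$ of the interlacement at level $u$ and an independent free field $\varphi$ satisfy $\ell^u+\frac12\varphi^2\eqd\frac12(\varphi+\sqrt{2u})^2$.

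\begin{corollary}\label{cor:interlacement}
Assume that $\kappa=0$, and let $f$ be a bounded section with $L_hf=0$. There exist a lift $A$ of $h$ which is a network, and a function $\psi>0$, such that $A\psi=0$ and $J^T\psi=f$. Let $\mathcal I$ be the interlacement at level $\frac12$ for the conductances $\psi_vC_{vw}\psi_w$, with holding times of rate $A_{vv}$ at $v$, independent of $\L$. Then
\[\ell(\L\cup\mathcal I)\eqd\tfrac12(\phi+\psi)^2,\qquad\text{where}\quad J^T(\phi+\psi)\eqd\Phi+f .\]
\end{corollary}

\begin{proof}
Use the lift defined by \eqref{hardy}, and let $(Q\xi)_x=\sum_{\ul e=x}(\theta_{m_e}-1)\chi_e\,\xi_{\ol e}$. Since $G(x,y)\leq G(y,y)$, the positive operator $GQ$ has norm at most $\frac12$ on bounded functions. So $\xi=\sum_{n\geq0}(GQ)^n\mathbf 1$ takes values in $[1,2]$ and satisfies $L\xi=Q\xi$. By \eqref{perron}, the function $\psi^0_{x,i}=\xi_x\sqrt{w_{x,i}}$ satisfies $A\psi^0=0$. By symmetry of the palettes, $J^T\psi^0=0$. We can thus take $\psi=Jf+M\psi^0$ with $M>\sqrt r\,\sup_x\|f_x\|$.

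The network $(\psi_vA_{vw}\psi_w)$ has zero row sums, and its free field is $\phi/\psi$. Apply Sznitman's theorem with $u=\frac12$ to each of its components, and multiply by $\psi^2$. The result follows from $\ell(\L)\eqd\frac12\phi^2$ and \eqref{proj}.
\end{proof}

\section{The number of colours}\label{sec:lower}

In this section, graphs are finite. We show that no construction can do much better than ours.

\subsection{Scalar models}

\begin{definition}\label{def:model}
A \emph{scalar model with $N$ colours} of a connection $h$ consists of a network $A$ on $\V\times\{1,\ldots,N\}$ and vectors $a_{x,i}\in\R^r$, with the following property. For every mass $t\geq0$, the map $\varphi\mapsto(\sum_i\varphi_{x,i}a_{x,i})_x$ sends the free field of $A+t\,\Id$ to the centred Gaussian section with covariance $(L_h+t\,\Id)^{-1}$.
\end{definition}

Adding a mass amounts to thinning the loops. No locality is required of $A$. Moreover, by \cite{Gri84,Bap89}, every non-degenerate centred Gaussian vector with infinitely divisible squares is the free field of a network, up to the signs of its coordinates.

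The number $N(r,\rho)$ of Theorem~\ref{intro:2} is the least $N$ such that every connection of rank $r$, on every finite graph of spectral radius at most $\rho$, has a scalar model with $N$ colours. By \eqref{intertwine}, a lift which is a network is a scalar model. The upper bound of Theorem~\ref{intro:2} thus follows from Proposition~\ref{prop:exist}.

\begin{lemma}\label{lem:model}
Consider a scalar model on a simple graph. Each family $(a_{x,i})_i$ is a palette, and $K_e=-A_{\ul e,\ol e}/\chi_e$ is a lift of $h_e$, where $A_{x,y}$ denotes a block of $A$. Moreover,
\begin{equation}\label{key}
\sum_e\chi_eM_e<\sum_x\lambda_x,\qquad\text{where}\quad M_e=\frac1r\sum_{i,j}(K_e)_{ij}\,\|a_{\ul e,i}\|\,\|a_{\ol e,j}\| .
\end{equation}
\end{lemma}

\begin{proof}
Define $J$ as before. Expanding $J^T(A+t\,\Id)^{-1}J=(L_h+t\,\Id)^{-1}$ as $t\to\infty$ gives $J^TA^kJ=L_h^k$ for $k=0,1,2$. Hence $J^TJ=\Id$ and $(AJ-JL_h)^T(AJ-JL_h)=0$. Reading $AJ=JL_h$ block by block proves the first assertions, and gives $A_{x,x}J_x=\lambda_xJ_x$.

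We test $A$ on the function $\psi_{x,i}=\|a_{x,i}\|$. Since off-diagonal entries are non-positive,
\[\la\psi_x,A_{x,x}\psi_x\ra\leq\sum_{i,j}(A_{x,x})_{ij}\la a_{x,i},a_{x,j}\ra=\Tr(J_x^TA_{x,x}J_x)=r\lambda_x .\]
The blocks between distinct non-adjacent vertices contribute non-positive terms. Therefore $0<\la\psi,A\psi\ra\leq r\sum\lambda_x-r\sum\chi_eM_e$.
\end{proof}

From now on we discard the zero vectors, and we write $\hat a=a/\|a\|$. Define a probability measure and a function on $\Sp$ by
\[{\sf m}_x=\frac1r\sum_i\|a_{x,i}\|^2\,\delta_{\hat a_{x,i}},\qquad H_x(u)=\max_i|\la u,\hat a_{x,i}\ra| .\]
The function $H_x$ is $1$-Lipschitz, with values in $(0,1]$. For an edge $e$ from $y$ to $x$, the scalar product of \eqref{lift} with $h_e\hat a_{y,i}$ gives
\[\|a_{y,i}\|\leq H_x(h_e\hat a_{y,i})\sum_j(K_e)_{ij}\|a_{x,j}\| .\]
Hence $M_e\geq\int H_x(h_eu)^{-1}\,{\sf m}_y(\d u)$, and Jensen's inequality yields
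\begin{equation}\label{jensen}
\frac1{M_e}\leq\int H_x(h_eu)\,{\sf m}_y(\d u).
\end{equation}

\subsection{The lower bound}

\begin{proof}[Proof of the lower bound of Theorem~\ref{intro:2}]
Let $N=N(r,\rho)$ and $\delta>0$. Approximating the Haar measure, choose $R_1,\ldots,R_p\in\mathrm{SO}(r)$ such that
\[\frac1p\sum_kH(R_ku)\leq\int H(v)\,\d v+\delta\]
for all $u\in\Sp$ and all $1$-Lipschitz functions $H$. Let $\mathcal N$ be a finite $\delta$-net of $\Sp$, and let $n\geq|\mathcal N|/\delta^2$.

Consider the complete bipartite graph on $X=\{1,\ldots,n\}$ and $Y=\{1,\ldots,p\}^X$. Give it unit conductances, and choose the killing so that $\lambda=\deg/\rho$. Its spectral radius is $\rho$. Give the edge from $y\in Y$ to $x\in X$ the holonomy $R_{y(x)}$, and take a scalar model with $N$ colours.

By \eqref{key}, the average of $M_e=M_{e^{-1}}$ is less than $1/\rho$. So the average of $1/M_e$ exceeds $\rho$. With $y$ uniform in $Y$, \eqref{jensen} gives
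\[\rho<\mathbb E\Big[\sup_{u\in\Sp}Z_u\Big],\qquad\text{where}\quad Z_u=\frac1n\sum_{x\in X}H_x(R_{y(x)}u).\]
Let $W=\max_{x\in X}\int H_x(u)\,\d u$. The coordinates of $y$ are independent, so $Z_u$ has mean at most $W+\delta$ and variance at most $1/n$. It is $1$-Lipschitz in $u$. Therefore
\begin{equation}\label{width}
\rho<W+2\delta+\sqrt{|\mathcal N|/n}\leq W+3\delta .
\end{equation}

It remains to bound $W$. For $v\in\Sp$ fixed and $u$ uniform, $1-\la u,v\ra^2$ has the Beta distribution with parameters $(\frac{r-1}2,\frac12)$. This distribution dominates the one with parameters $(\frac{r-1}2,1)$. By a union bound, the set $\{1-H_x^2\leq t\}$ has measure at most $Nt^{(r-1)/2}$. With $t_0=N^{-2/(r-1)}$, it follows that
\[1-W^2\geq\min_x\int(1-H_x(u)^2)\,\d u\geq\int_0^{t_0}\big(1-Nt^{\frac{r-1}2}\big)\,\d t=\frac{r-1}{r+1}\,t_0 .\]
Combining this with \eqref{width} and letting $\delta\to0$, we get $1-\rho^2\geq\frac{r-1}{r+1}N^{-2/(r-1)}$. Hence $N\geq(\frac{r-1}{r+1})^{(r-1)/2}B\geq e^{-1}B$.
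\end{proof}

The proof uses only the transitivity of $\mathrm{SO}(r)$ on $\Sp$. The same bound therefore holds within the class of unitary connections, and within that of symplectic connections.

\subsection{Finite holonomy groups}
The next result says that finite coverings account for all the cases in which the number of colours is bounded.

\begin{proposition}\label{prop:finite}
Fix a connection on a finite simple graph, and replace $\kappa$ by $\epsilon\kappa$. There is an integer $N$ such that a scalar model with $N$ colours exists for every $\epsilon>0$ if and only if the holonomy group is finite.
\end{proposition}

\begin{proof}
Suppose that the holonomy group $\Gamma$ is finite. After a change of bases along a spanning tree, all the $h_e$ lie in $\Gamma$. The columns of the matrices $\pm R/\sqrt{2|\Gamma|}$, for $R\in\Gamma$, form a palette. Each $h_e$ has a permutation matrix as a lift, and \eqref{kato} shows that the lifted matrix is a network.

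Conversely, given the models, consider for each edge $e$ from $x$ to $y$ the measure
\[{\sf n}_e=\frac1r\sum_{i,j}(K_e)_{ij}\,\|a_{x,i}\|\,\|a_{y,j}\|\;\delta_{(\hat a_{x,i},\hat a_{y,j})}\]
on $\Sp\times\Sp$, whose mass is $M_e$. By \eqref{lift}, its marginals dominate ${\sf m}_x$ and ${\sf m}_y$, and $\int\la h_eu,v\ra\,{\sf n}_e(\d u,\d v)=1$. In particular $M_e\geq1$. Inequality \eqref{key} reads $\sum\chi_e(M_e-1)<\epsilon\sum\kappa_x$, so $M_e\to1$ as $\epsilon\to0$.

Take weak limits along a subsequence. In the limit, ${\sf n}_e$ is a coupling of ${\sf m}_x$ and ${\sf m}_y$ carried by $\{v=h_eu\}$. The holonomy group at $x$ therefore preserves the support of the limit of ${\sf m}_x$. This support has at most $N$ points. It spans $\R^r$, because $\int u\otimes u\,{\sf m}_x(\d u)=\Id/r$. Hence the group is finite.
\end{proof}

\section{Orthogonal splittings}\label{sec:split}

We now return to \eqref{KL}, on a finite graph of spectral radius $\rho$. In this section we use the time parametrisation of \cite{KL21}: the walk jumps at rate $1$, and local times are occupation times divided by $\lambda$.

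\subsection{The signed measures}
Consider a path with skeleton $(x_0,e_1,\ldots,e_n,x_n)$, holding times $\tau_0,\ldots,\tau_n$, and duration $t=\sum\tau_k$. Its ordinary weight is
\[\prod_{k=1}^n\frac{\chi_{e_k}}{\lambda_{x_{k-1}}}\;e^{-t}\,\d\tau_0\cdots\d\tau_n,\]
multiplied by $1/t$ for the measure on loops, and by $1/\lambda_{x_n}$ for the measure on paths.

Fix a splitting, that is, a decomposition $\Id=\sum_i\pi^i_x$ into orthogonal projections at each vertex. A coloured path $\eta$ has a colour $i_k$ on each holding interval, and a coloured loop also has $i_0=i_n$. The amplitude of $\eta$ is
\[\amp(\eta)=\pi^{i_n}_{x_n}h_{e_n}\pi^{i_{n-1}}_{x_{n-1}}\cdots h_{e_1}\pi^{i_0}_{x_0}.\]
Given a section $f$, let $g=L_hf$. Set $\omega(\eta)=\Tr\,\amp(\eta)$ for loops, and $\omega(\eta)=\la\amp(\eta)g_{x_0},g_{x_n}\ra$ for paths. The signed measures of \cite{KL21} are $\omega$ times the ordinary weights. The ensembles in \eqref{KL} have half their positive and negative parts as intensities.

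In \cite[Section~6]{KL21}, the negative part of the measure on loops is said to be finite. This needs a restriction. Take a single vertex with one loop edge, let $h_e$ be the rotation of angle $\pi/4$, and split $\R^2$ into its two axes. The loops with $n\geq1$ jumps have ordinary mass $\rho^n/n$. Each has $2^n$ colourings, whose weights are $\pm2^{-n/2}$ and add up to a number in $[-2,2]$. The positive and negative parts thus both have mass at least $\sum_n(2^{n/2}-2)\rho^n/(2n)$, which is infinite for $\rho\geq1/\sqrt2$. In that case, the total local times of $\L_+$ and $\L_-$ are almost surely infinite.

\subsection{Averaged amplitudes}
The \emph{type} of a coloured path records, for each pair $(x,i)$, the number of holding intervals spent at $x$ with colour $i$. Let $\bar\omega(\eta)$ be the average of $\omega$ over the coloured loops, or paths, with the same skeleton and the same type as $\eta$. Let $\bar\mu$ and $\bar\nu$ be the measures on coloured loops and paths obtained by replacing $\omega$ with $\bar\omega$.

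\begin{theorem}\label{thm:averaged}
For every connection, splitting and section $f$, the measure $\bar\nu$ and the restriction of $\bar\mu$ to loops with at least one jump have finite total variation. Let $\L_\pm$ and $\cE_\pm$ be Poissonian ensembles with intensities $\frac12\bar\mu^\pm$ and $\frac12\bar\nu^\pm$, independent of each other and of $\Phi$. Then all their local times are almost surely finite, and \eqref{KL} holds.
\end{theorem}

\begin{proof}
Fix a skeleton with $n$ jumps. For complex numbers $z^i_x$ of modulus $1$, the operators $Z_x=\sum_iz^i_x\pi^i_x$ are unitary. So is the product $Z_{x_n}h_{e_n}\cdots h_{e_1}Z_{x_0}$. The sum of the amplitudes of all colourings of a given type is a Fourier coefficient of this product, and hence has norm at most $1$. For a closed skeleton, the colourings with $i_0\neq i_n$ have zero trace.

If there are $k$ pairs $(x,i)$ in all, then there are at most $(n+2)^k$ types. The sum of $|\bar\omega|$ over the colourings of the skeleton is therefore at most $(n+2)^k\max\{r,\max_x\|g_x\|^2\}$. The skeletons with $n\geq1$ jumps have total ordinary mass $O(\rho^n)$, which proves the first assertion. Loops without jumps have positive weight, and contribute Gamma distributed local times.

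Let $W=\sum W^i_x\pi^i_x$ with $W^i_x\geq0$, and put $F(\eta)=\exp(-\sum W^i_x\ell^i_x(\eta))-1$. Given the skeleton, the density of the holding times is a symmetric function. So the integral of $F$ over the holding times depends on the colouring only through its type. Consequently, skeleton by skeleton, $\bar\omega$ and $\omega$ give the same integral of $F$.

For a fixed trajectory, the sum over colourings of $(F+1)\,\amp$ is the holonomy twisted by the potential $W_x/\lambda_x$, in the sense of \cite{KL21}. Summing over skeletons, the covariant Feynman--Kac formulas \cite[Proposition~3.5 and Corollary~3.7]{KL21} give
\[\int F\,\d\bar\mu=\log\frac{\det L_h}{\det(L_h+W)},\qquad\int F\,\d\bar\nu=\big\la g,\big((L_h+W)^{-1}-L_h^{-1}\big)g\big\ra .\]
By a Gaussian computation, half the sum of these two numbers is the logarithm of $\mathbb E[\exp(-\frac12\la\Phi+f,W(\Phi+f)\ra)]$. Campbell's formula, applied to the four ensembles, now shows that the two sides of \eqref{KL} have the same Laplace transform.
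\end{proof}

Theorem~\ref{thm:averaged} implies the original identity. Indeed, for each skeleton and each type, averaging removes the same mass from the positive part and from the negative part. The original identity is thus obtained by adding the same independent, possibly infinite, field to both sides.

\section*{Concluding remarks}

Theorem~\ref{intro:2} is sharp when one of $r$ and $\rho$ is fixed. We have not proved a bound $N(r,\rho)\leq r^cB$ uniform in $\rho$. Such a bound would seem to require a local version of the correction used in Lemma~\ref{lem:random}.

Corollary~\ref{cor:interlacement} does not give a rule for the signs. For scalar fields, the validity of such a rule depends on the graph \cite{DPR21}, and we do not know whether the lift can always be chosen so that it holds.

Finally, on the square lattice, the example of the introduction gives a positive loop representation of every magnetic free field in a box of side $n$, with $O(n)$ colours. It would be interesting to identify the scaling limit of these coloured loops and of their clusters.

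\end{document}
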